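\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thm*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{openquestion*}{Open Question}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Gb}{\overline\Gamma}
\newcommand{\cP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\operatorname{Id}}

\title{Which Curves Can Be Matched Optimally\\ in the Square Root Velocity Framework?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The square root velocity distance between two unparametrised curves is an infimum over pairs of reparametrisations. We show that it is attained for all absolutely continuous scalar functions, which answers a question of Bruveris. More generally, it is attained whenever the tangent lines of both curves are continuous almost everywhere. We then determine the $C^1$-curves that can be matched optimally with every absolutely continuous curve: near almost every point such a curve must be planar, and its tangent must turn monotonically through that point. Convex plane curves have this property, while a helix and some smooth plane curves do not. For arbitrary absolutely continuous curves we characterise the fields of tangent directions that guarantee optimal matchings.
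\end{abstract}

\section{Introduction}

The square root velocity framework \cite{SKJJ} represents an absolutely continuous curve $c:I\to\R^d$, $I=[0,1]$, by the function $R(c)=c'/\sqrt{|c'|}\in L^2(I,\R^d)$, which is set to zero where $c'=0$. The shapes of two curves are compared by
\begin{equation}\label{eq:dist}
\dist([b],[c])=\inf_{\beta,\gamma\in\Gb}\|R(b\circ\beta)-R(c\circ\gamma)\|_{L^2}\,,
\end{equation}
where $\Gb$ consists of the absolutely continuous, non-decreasing maps of $I$ onto itself. A pair $(\beta,\gamma)$ attaining the infimum is called \emph{optimal}. It provides the point correspondence on which registration and averaging of shapes are based, so one wants to know when it exists.

Lahiri, Robinson and Klassen \cite{LRK} found an optimal pair when one curve is piecewise linear and the other is arbitrary. Bruveris \cite{Br} found one for two $C^1$-curves with a.e.\ non-vanishing derivatives, and constructed two Lipschitz plane curves that have none. Bauer, Charon, Klassen, Kurtek, Needham and Pierron \cite{BCK}, building on Trouv\'e and Younes \cite{TY}, extended the existence result to two piecewise $C^1$-curves and to other elastic metrics. Grasmair \cite{Gr} observed that a relaxation of \eqref{eq:dist} always has a solution and extended it to discontinuous curves. Two questions raised in \cite{Br} have, to our knowledge, remained open. Can the infimum fail to be attained when $d=1$? Can it fail when one of the curves is $C^1$?

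The answers are no and yes, and both follow from a description of the geometry that governs existence. For a non-constant curve $b$ let $T=T_b:I\to S^{d-1}$ be the unit tangent of its constant speed parametrisation, and let $D\subset(0,1)$ be the set of Lebesgue points of $T$. Points of $b$, and the words ``almost every'', will always refer to this parametrisation.

\begin{definition}\label{def:points}
A point $x\in D$ is called
\begin{enumerate}
\item a \emph{line point}, if $|\ip{T(x')}{T(x)}|\to1$ as $x'\to x$ in $D$;
\item a \emph{monotone point}, if it is a line point and there is a vector $n\perp T(x)$, possibly zero, such that
\[
T(x')\in\operatorname{span}\{T(x),n\}\quad\text{and}\quad (x'-x)\ip{T(x')}{n}\ge0
\]
for all $x'\in D$ near $x$ with $\ip{T(x')}{T(x)}>0$;
\item a \emph{graph point}, if there is a vector $e$ with $\ip Te>0$ a.e.\ near $x$.
\end{enumerate}
\end{definition}

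At a line point the unoriented tangent is continuous. If $T$ is continuous at $x$, then $x$ is a line point and a graph point. It is then monotone exactly if the curve is planar near $x$ and, for a suitable orientation of the plane, its tangent angle satisfies $\theta(x_-)\le\theta(x)\le\theta(x_+)$ for all nearby $x_-<x<x_+$.

We call $b$ \emph{universal} if it has an optimal pair with every $c\in AC(I,\R^d)$. For a measurable $\rho:I\to(0,1]$ we put $b_\rho(x)=\int_0^x\rho\,T\ud t$. This curve runs through the same directions as $b$ in the same order, but covers different distances.

\begin{thm*}
Let $d\ge1$ and let $b,c\in AC(I,\R^d)$ be non-constant.
\begin{enumerate}
\item If almost all points of $b$ and of $c$ are line points, then an optimal pair exists. In particular, one always exists when $d=1$.
\item If almost every point of $b$ is monotone, then $b$ is universal.
\item Suppose that almost every point of $b$ is a graph point, as is the case for every $C^1$-curve. Then $b$ is universal if and only if almost every point is monotone. If $b$ is not universal, it has no optimal pair with some Lipschitz curve.
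\item For arbitrary $b$, all the curves $b_\rho$ are universal if and only if almost every point of $b$ is monotone.
\end{enumerate}
\end{thm*}

The first two parts are Prop.~\ref{prop:existence}. They contain the existence results for \eqref{eq:dist} quoted above. The other two are Cor.~\ref{cor:char}. It follows, for instance, that a regular real-analytic curve is universal if and only if it is planar. The graph assumption in the third part cannot be dropped: Prop.~\ref{prop:example} gives a universal curve $b$ for which some $b_\rho$ is not universal.

In Sect.~\ref{sec:relax} we recall the relaxed problem. In Sect.~\ref{sec:exist} we show how to turn its solutions into optimal pairs, in Sect.~\ref{sec:counter} we construct the counterexamples, and in Sect.~\ref{sec:universal} we draw the conclusions.

\subsection*{Notation}
We write $|A|$ for Lebesgue measure, $\|\cdot\|$ for the $L^2$-norm and $a_+=\max(a,0)$. A rational interval is an open interval with rational endpoints. Unit tangents are evaluated only at their Lebesgue points. If $x\in D$ and $T(x)$ lies in an open set, then so does $T(x')$ for all $x'$ in a set of density one at $x$. Hence the conditions in Def.~\ref{def:points} do not change if a null set of points $x'$ is ignored. For $\beta\in\Gb$ we use the chain rule and the change of variables formula freely. In particular $|\beta(A)|=\int_A\beta'$, and $\beta'=0$ a.e.\ on the preimage of a null set.

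\section{The relaxed problem}\label{sec:relax}

For $p,q\in L^2(I,\R^d)$ and $\beta,\gamma\in\Gb$ set
\[
j=\ip{p\circ\beta}{q\circ\gamma}\sqrt{\beta'\gamma'}\,,\qquad
E(\beta,\gamma)=\int_I j\ud t\,,\qquad E_+(\beta,\gamma)=\int_I j_+\ud t\,,
\]
with $j=0$ where $\beta'\gamma'=0$. If $p=R(b)$ and $q=R(c)$, the square of the norm in \eqref{eq:dist} is $\|p\|^2+\|q\|^2-2E(\beta,\gamma)$. Thus the optimal pairs are the maximisers of $E$.

Both functionals are unchanged when $\beta$ and $\gamma$ are composed with the same $\psi\in\Gb$. Let $\cP$ be the set of pairs $(\beta,\gamma)\in\Gb\times\Gb$ with $\beta(t)+\gamma(t)=2t$. Its elements are $2$-Lipschitz and it is compact in the uniform topology. Every pair $(\beta,\gamma)$ of continuous non-decreasing surjections of $I$ factors through $\psi=(\beta+\gamma)/2$ and an element of $\cP$, which we call its normalisation. So it is enough to maximise over $\cP$.

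\begin{lemma}\label{lem:lift}
Given $\varphi,\chi\in\Gb$ and $(\beta_0,\gamma_0)\in\cP$, there are $(\beta,\gamma)\in\cP$ and $\psi\in\Gb$ with $\varphi\circ\beta=\beta_0\circ\psi$ and $\chi\circ\gamma=\gamma_0\circ\psi$.
\end{lemma}

\begin{proof}
The maps $\varphi_\varepsilon=(1-\varepsilon)\varphi+\varepsilon\Id$ and $\chi_\varepsilon=(1-\varepsilon)\chi+\varepsilon\Id$ are homeomorphisms of $I$. Normalise $(\varphi_\varepsilon^{-1}\circ\beta_0,\chi_\varepsilon^{-1}\circ\gamma_0)$ and let $(\beta,\gamma)\in\cP$ be a cluster point as $\varepsilon\to0$. Then $(\varphi\circ\beta,\chi\circ\gamma)$ takes values in the image of $(\beta_0,\gamma_0)$, and $\psi=(\varphi\circ\beta+\chi\circ\gamma)/2$ is as required.
\end{proof}

By Lem.~\ref{lem:lift}, the set of values of $E$ does not change when $b$ and $c$ are replaced by their constant speed parametrisations. Scaling a curve multiplies $E$ by a constant. To decide whether an optimal pair exists we may therefore take $p=T_b$ and $q=T_c$.

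The next lemma comes from the proof of \cite[Prop.~15]{Br} when $p$ and $q$ are continuous; for the general relaxed problem see \cite{Gr}. We include the short argument.

\begin{lemma}\label{lem:relax}
Let $p,q\in L^2(I,\R^d)$.
\begin{enumerate}
\item For $(\beta,\gamma)\in\cP$ and an open set $O\subseteq I$ there is $(\tilde\beta,\tilde\gamma)\in\cP$ with $E(\tilde\beta,\tilde\gamma)=\int_{I\setminus O}j\ud t$.
\item $E_+$ attains its maximum on $\cP$, and $\max E_+=\sup E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On a component of $O$ with endpoints $s<u$ put $\tilde\beta(t)=\min(\beta(s)+2(t-s),\beta(u))$. Put $\tilde\beta=\beta$ outside $O$ and $\tilde\gamma(t)=2t-\tilde\beta(t)$. Then $\tilde\beta'\tilde\gamma'=0$ a.e.\ on $O$. Outside $O$ the two pairs agree, and so do their derivatives a.e.

(2) Let $p,q$ be continuous. Then
\[
E_+(\beta,\gamma)=\inf_\omega\frac12\int_I\ip{p\circ\beta}{q\circ\gamma}_+\,\bigl(\omega\beta'+\omega^{-1}\gamma'\bigr)\ud t\,,
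\]
with the infimum over positive continuous functions $\omega$. Uniform convergence in $\cP$ implies weak-$*$ convergence of the derivatives, so each of these integrals is continuous on $\cP$. Hence $E_+$ is upper semicontinuous. Part (1) with $O=\{\ip{p\circ\beta}{q\circ\gamma}<0\}$ gives $\sup E=\sup E_+$. Replacing $p,q$ by $\tilde p,\tilde q$ changes $E$ and $E_+$ by at most $\|p-\tilde p\|\,\|q\|+\|\tilde p\|\,\|q-\tilde q\|$, uniformly on $\cP$. Both conclusions therefore extend to $L^2$.
\end{proof}

\section{Existence of optimal reparametrisations}\label{sec:exist}

In this section $p=T_b$, $q=T_c$, and $(\beta,\gamma)\in\cP$ is a fixed maximiser of $E_+$. Put
\[
\mu(A)=\int_Aj_+\ud t\,,\qquad N=\{t:j(t)<0\}\,.
\]
Discarding a null set, we assume that for $t\in N$ the derivatives $\beta'(t),\gamma'(t)$ exist and are positive, and that $\beta(t),\gamma(t)$ are Lebesgue points of $p,q$.

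Call $t\in N$ \emph{removable} if $\mu$ vanishes on a neighbourhood of $t$. If almost every point of $N$ is removable, then an optimal pair exists. Indeed, Lem.~\ref{lem:relax}(1), applied to the largest open set $O$ with $\mu(O)=0$, gives $E(\tilde\beta,\tilde\gamma)=\mu(I)=\sup E$.

We will use maximality only through the following comparison.

\begin{lemma}\label{lem:test}
Let $V\subseteq I$ be a closed interval. Let $f,g\ge0$ be bounded measurable functions that vanish outside $\beta(V)$ and $\gamma(V)$ respectively. If $\ip{p(x)}{q(y)}_+\ge f(x)g(y)$ for all $x,y$ outside a null set, then $\mu(V)\ge\|f\|\,\|g\|$.
\end{lemma}

\begin{proof}
We may assume that neither norm is zero. Apply Lem.~\ref{lem:lift} to $\varphi(x)=\|f\|^{-2}\int_0^xf^2$, $\chi(y)=\|g\|^{-2}\int_0^yg^2$ and the pair $(\Id,\Id)$. We obtain $\beta_1,\gamma_1$ with $\varphi\circ\beta_1=\chi\circ\gamma_1=\psi$. This identity persists if we truncate $\beta_1$ and $\gamma_1$ to take values in $\beta(V)$ and $\gamma(V)$. The truncated path joins the endpoints of $(\beta,\gamma)|_V$, and the integral defining $E_+$ along it is at least
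\[
\int_If(\beta_1)g(\gamma_1)\sqrt{\beta_1'\gamma_1'}\ud t=\|f\|\,\|g\|\int_I\psi'\ud t=\|f\|\,\|g\|\,.
\]
Substituting this path for $(\beta,\gamma)|_V$ cannot increase $E_+$.
\end{proof}

The parts of the two curves that are traversed during $N$ contribute nothing to $E_+$. The next lemma says that if these parts could be used to reproduce any nearby contribution, then there is no nearby contribution.

\begin{lemma}\label{lem:growth}
Let $S\subseteq N$ be compact, $K=\beta(S)$, $0<\kappa\le1$, and let $X'\subseteq X\subseteq I$ be measurable. Suppose that $\beta',\gamma'\ge\kappa$ on $S$ and that the following holds for every interval $V=[s,u]$ with $s,u\in S$.
\begin{enumerate}
\item[(a)] $|X'\cap\beta(V)|\ge\kappa|X\cap\beta(V)|$, and $\ip{p(x)}{q(y)}\ge\kappa$ for $x\in X'$, $y\in\gamma(S)$.
\item[(b)] There are bounded measurable functions $g_-,g_+\ge0$ on $\gamma(V)$ such that for $y\in\gamma(V)$,
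\begin{align*}
\ip{p(x)}{q(y)}&\le g_-(y)+g_+(y)&&\text{if }x\in\beta(V)\setminus X\,,\\
\ip{p(x)}{q(y)}_+&\ge\kappa g_-(y)&&\text{if }x\in K,\ x\le\beta(s)\,,\\
\ip{p(x)}{q(y)}_+&\ge\kappa g_+(y)&&\text{if }x\in K,\ x\ge\beta(u)\,.
\end{align*}
\end{enumerate}
Then every density point of $S$ is removable.
\end{lemma}

\begin{proof}
{\bfseries Step 1:} a growth estimate.\newline
Let $V$ be as in the statement and let $A\subseteq V$ be measurable. We have $\mu(S)=0$ and $\beta',\gamma'\le2$. Splitting $A\setminus S$ according to whether $\beta(t)\in X$, and using Cauchy--Schwarz, we get
\[
\mu(A)\le\sqrt{2|A\setminus S|}\,\Bigl(|X\cap\beta(V)|^{1/2}+\|g_-\|+\|g_+\|\Bigr)\,.
\]
Let $V^+\supseteq V$ be a closed interval that contains, on each side of $V$, a part $S_\pm$ of $S$ of measure $a>0$. The sets $\beta(S_\pm)$ and $\gamma(S_\pm)$ have measure at least $\kappa a$. Apply Lem.~\ref{lem:test} on $V^+$ with the three choices
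\[
(f,g)=\bigl(\kappa\one_{X'\cap\beta(V)},\one_{\gamma(S_+)}\bigr),\quad
\bigl(\kappa\one_{\beta(S_-)},g_-\bigr),\quad
\bigl(\kappa\one_{\beta(S_+)},g_+\bigr)\,.
\]
This bounds each of the three terms in the bracket by $\mu(V^+)/(\kappa^2\sqrt a)$. Hence $\mu(A)\le5\kappa^{-2}\sqrt{|A\setminus S|/a}\;\mu(V^+)$. With $M=400\kappa^{-4}$ we conclude that
\begin{equation}\label{eq:growth}
\mu(V^+)\ge4\mu(A)\qquad\text{if }a=M|A\setminus S|>0\,.
\end{equation}

{\bfseries Step 2:} iteration.\newline
Let $t_0$ be a density point of $S$. Choose $B=[t_0-r,t_0+r]\subseteq I$ with $(M+1)|B\setminus S|<r/2$. Choose a closed interval $V_0\subseteq[t_0-r/2,t_0+r/2]$ with endpoints in $S$ and with $t_0$ in its interior. On each side of $V_0$ the set $S\cap B$ has measure greater than $M|B\setminus S|$.

Assume that $\mu(V_0)>0$. We construct closed intervals $V_0\subset V_1\subset\dots\subseteq B$ with endpoints in $S$ such that the sets $A_0=V_0$ and $A_n=V_n\setminus V_{n-1}$ satisfy $\mu(A_n)\ge\frac12\mu(V_n)$. Given $V_n$, put $a_n=M|A_n\setminus S|$, which is positive since $\mu(A_n)>0$. Let $V_{n+1}$ be the smallest closed interval that contains $V_n$ and a part of $S$ of measure $a_n$ on each side of it. The sets $A_i$ are disjoint, so
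\[
a_0+\dots+a_n\le M|B\setminus S|\,.
\]
Therefore $V_{n+1}$ exists and lies in $B$. Its endpoints are in $S$ by minimality. By \eqref{eq:growth},
\[
\mu(V_{n+1})\ge4\mu(A_n)\ge2\mu(V_n)\,,
\]
which also gives $\mu(A_{n+1})\ge\frac12\mu(V_{n+1})$. Thus $\mu(V_n)\ge2^n\mu(V_0)$ for all $n$, contradicting $\mu(I)<\infty$. Hence $\mu(V_0)=0$.
\end{proof}

\begin{lemma}\label{lem:removable}
Almost every $t\in N$ that satisfies one of the following conditions is removable:
\begin{enumerate}
\item $\beta(t)$ and $\gamma(t)$ are line points of $b$ and $c$;
\item $\beta(t)$ is a monotone point of $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each such $t$ choose $\kappa\in\{\frac14,\frac15,\dots\}$ with
\[
\beta'(t),\gamma'(t)\ge\kappa\,,\qquad\ip{p(\beta(t))}{q(\gamma(t))}\le-5\kappa\,.
\]
Choose a vector $e$ from a fixed countable dense subset of $S^{d-1}$ and a rational interval $J\ni\beta(t)$ such that $|p(\beta(t))-e|\le\kappa$ and every value of $p$ on $J$ is within $\kappa$ of $e$ or of $-e$. In case (1) choose $e'$ and $J'\ni\gamma(t)$ in the same way for $q$. In case (2) take $J$ so small that the condition of Def.~\ref{def:points}(2) at $\beta(t)$ holds throughout $J$.

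There are only countably many choices. So if the lemma fails, there is a compact set $S\subseteq N$ of positive measure, without removable points, on which the case and all choices are the same. We obtain a contradiction by checking the hypotheses of Lem.~\ref{lem:growth}.

Let $F\subseteq J$ be the set where $p$ is within $\kappa$ of $e$, and let $X=X'\subseteq J$ be the set where it is within $\kappa$ of $-e$. Then $K=\beta(S)\subseteq F$. Since $\ip e{q(y)}\le-4\kappa$ on $\gamma(S)$, condition (a) holds.

In case (1) we have $\ip e{e'}\le-3\kappa$. For $x\in F$ and $y\in J'$ the product $\ip{p(x)}{q(y)}$ is negative if $q(y)$ is near $e'$, and at least $\kappa$ if $q(y)$ is near $-e'$. So (b) holds with $g_-=0$ and $g_+$ the indicator function of the latter set of $y$.

In case (2) the span of $p(F)$ has dimension at most two. Pick $e_0\in p(F)$ and a unit vector $n_0\perp e_0$ in this span, or $n_0=0$ if the span is a line. On $F$ we can write
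\[
p(x)=\alpha(x)\bigl(e_0+\tau(x)n_0\bigr)\,,\qquad\tfrac12\le\alpha\le1\,,
\]
with $\tau=0$ if $n_0=0$. For $x\in K$, monotonicity means that $(x'-x)(\tau(x')-\tau(x))$ does not change sign for $x'\in F$. After passing to a compact subset of $S$ of positive measure and possibly reversing $n_0$, this expression is non-negative for all $x\in K$. For $V=[s,u]$ define
\begin{align*}
g_-(y)&=\ip{e_0+\tau(\beta(s))n_0}{q(y)}_+\,\one_{\{\ip{n_0}{q}<0\}}(y)\,,\\
g_+(y)&=\ip{e_0+\tau(\beta(u))n_0}{q(y)}_+\,\one_{\{\ip{n_0}{q}\ge0\}}(y)\,.
\end{align*}
On $F$ the function $\tau$ is at most $\tau(\beta(s))$ to the left of $\beta(V)$, lies between $\tau(\beta(s))$ and $\tau(\beta(u))$ on $\beta(V)$, and is at least $\tau(\beta(u))$ to the right. This gives (b).
\end{proof}

\begin{proposition}\label{prop:existence}
An optimal pair for $b$ and $c$ exists if almost all points of both curves are line points, or if almost every point of $b$ is monotone. In particular one exists for all $b,c\in AC(I,\R)$.
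\end{proposition}

\begin{proof}
Since $\beta',\gamma'>0$ on $N$, preimages of null sets under $\beta$ or $\gamma$ meet $N$ in null sets. By Lem.~\ref{lem:removable}, almost every point of $N$ is removable. If $d=1$, then $T=\pm1$ and every point of $D$ is a line point. If one curve is constant, every pair is optimal.
\end{proof}

\section{Counterexamples}\label{sec:counter}

The example in \cite{Br} uses equality in the Cauchy--Schwarz inequality on the gaps of a Cantor set of positive measure to force a matching that has a negative contribution on the Cantor set. We keep this idea. However, the curve $b$ is now given, and we need a whole sequence of directions, acting on different scales, to force the matching. Throughout this section $T=T_b$.

\begin{definition}\label{def:screen}
Let $K\subseteq D$ be compact with $|K|>0$, let $v$ be a unit vector with $\ip Tv<0$ on $K$, and put $Z=\{x\in D:\ip{T(x)}v>0\}$. A \emph{screen} for $(K,v)$ is a finite or infinite sequence of unit vectors $w_k$ and closed intervals $U_k\subseteq I$ for which the functions
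\[
h_0=0\,,\qquad h_k=\max_{i\le k}\one_{U_i}\ip T{w_i}_+
\]
satisfy the following conditions.
\begin{enumerate}
\item[(S1)] Each $h_k$ vanishes on $K$.
\item[(S2)] Each endpoint of $U_k$ other than $0$ and $1$ lies in an open interval $B\subset I$ on which $h_{k-1}$ has a positive lower bound, and $B\setminus Z$ has positive measure on both sides of the endpoint.
\item[(S3)] The set $G=\{x\in D\setminus Z:h_k(x)>0\text{ for some }k\}$ has positive measure in every neighbourhood of every point of $K$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:screen}
If there is a screen, then there are a measurable $\rho:I\to(0,1]$ and a Lipschitz curve $c$ such that $b_\rho$ and $c$ have no optimal pair. If $\overline Z\cap K=\emptyset$, one can take $\rho=1$.
\end{proposition}

\begin{proof}
By (S3), $K$ lies in the support of the measure $\one_G\ud x$. Only countably many points of the support are endpoints of its complementary intervals. After shrinking $K$ we can therefore assume that $G$ has positive measure in every \emph{one-sided} neighbourhood of every point of $K$.

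{\bfseries Step 1:} construction of the curves.\newline
We choose numbers $0<\varepsilon_k\le2^{-k}$ inductively, and write $h^{(k)}=\max_{i\le k}\varepsilon_i\one_{U_i}\ip T{w_i}_+$. The endpoints of $U_k$ cut the intervals $B$ of (S2) into at most four halves $B'$. Let $\delta_k>0$ be the least of the numbers $\int_{B'\setminus Z}(h^{(k-1)})^2$, with $\delta_k=1$ if $U_k=I$. Choose $\varepsilon_k$ so small that
\begin{equation}\label{eq:eps}
8\varepsilon_k\le\delta_k\,,\qquad\varepsilon_k\le h^{(k-1)}\text{ on these intervals }B\,.
\end{equation}
Let $h=\sup_kh^{(k)}$. If $h(y)>0$, there is a first index $k(y)$ with $y\in U_{k(y)}$ and $h(y)=\varepsilon_{k(y)}\ip{T(y)}{w_{k(y)}}$, and we put $w(y)=\varepsilon_{k(y)}w_{k(y)}$. If $h(y)=0$, we put $w(y)=0$. In particular $h=0$ and $w=0$ on $K$. Define
\[
H_0(x)=\int_0^xh^2\one_{I\setminus Z}\ud t\,,\qquad\sigma(x)=\min_{y\in K}|H_0(x)-H_0(y)|\,.
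\]
The function $\sigma$ is continuous, at most $1$, and positive outside $K$. Set $r=\sigma^2$ on $Z$, $r=1$ elsewhere, and $\eta=1/64$. If $\overline Z\cap K=\emptyset$, set instead $r=1$ everywhere and take $\eta>0$ small. In both cases we obtain
\begin{equation}\label{eq:r}
\eta r\le\sigma^2/64\quad\text{on }Z\,.
\end{equation}
Finally put
\[
\rho=r^2\,,\qquad m=rh\,,\qquad H(x)=\int_0^xm^2\ud t\,,\qquad p=rT\,,\qquad q=mw+\eta\one_Kv\,.
\]
Then $p=R(b_\rho)$, and $q=R(c)$ for the Lipschitz curve $c(y)=\int_0^yq|q|\ud t$. Note that $H(1)\le1$ and $|H(x)-H(y)|\ge|H_0(x)-H_0(y)|$.

{\bfseries Step 2:} a pointwise inequality.\newline
We claim that for $x,y\in D$,
\begin{equation}\label{eq:pointwise}
\ip{p(x)}{q(y)}\le m(x)m(y)+\tfrac1{64}|H(x)-H(y)|^2\,.
\end{equation}
If $y\in K$, the left side can be positive only for $x\in Z$, and then \eqref{eq:r} applies. If $y\notin K$ and $h(y)=0$, the left side is zero. Let $h(y)>0$ and $k=k(y)$. The left side is then $r(x)m(y)\varepsilon_k\ip{T(x)}{w_k}$. If $x$ lies in $U_k$ or in one of the intervals $B$ at its endpoints, then $\varepsilon_k\ip{T(x)}{w_k}\le h(x)$, by the definition of $h$ or by \eqref{eq:eps}. So the left side is at most $m(x)m(y)$. Otherwise one of the halves $B'$ lies between $x$ and $y$. Then $|H(x)-H(y)|\ge\delta_k\ge8\varepsilon_k$, while the left side is at most $\varepsilon_k^2$. This proves the claim.

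{\bfseries Step 3:} the supremum is not attained.\newline
For $\beta,\gamma\in\Gb$ put $f=m(\beta)\sqrt{\beta'}$, $g=m(\gamma)\sqrt{\gamma'}$ and $\delta=\max|H\circ\beta-H\circ\gamma|$. Since $\|f\|^2=\|g\|^2=H(1)\le1$, we have $\delta\le\int_I|f^2-g^2|\le2\|f-g\|$. Hence
\[
\int_Ifg\ud t=H(1)-\tfrac12\|f-g\|^2\le H(1)-\delta^2/8\,.
\]
As $\int_I\sqrt{\beta'\gamma'}\le1$, inequality \eqref{eq:pointwise} gives
\begin{equation}\label{eq:deficit}
E_+(\beta,\gamma)\le H(1)-\delta^2/8+\delta^2/64\,.
\end{equation}
On the diagonal, $\ip pq_+=m^2$. Thus $E_+(\Id,\Id)=H(1)$, and $\sup E=H(1)$ by Lem.~\ref{lem:relax}.

Suppose that $E(\beta,\gamma)=H(1)$. By \eqref{eq:deficit}, $\delta=0$ and $E=E_+$ at this pair, so $j\ge0$ a.e. For $y\in K$ the equation $H(x)=H(y)$ has only the solution $x=y$. Therefore $\beta=\gamma$ on $\gamma^{-1}(K)$, and $\beta'=\gamma'$ a.e.\ on this set. It follows that
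\[
\int_{\gamma^{-1}(K)}j\ud t=\eta\int_K\ip Tv\ud x<0\,,
\]
a contradiction.
\end{proof}

It remains to find screens.

\begin{proposition}\label{prop:find}
If the non-monotone points of $b$ do not form a null set, there is a screen for some $(K,v)$. If the non-monotone graph points do not form a null set, there is one with $\overline Z\cap K=\emptyset$.
\end{proposition}

\begin{proof}
Under the first assumption let $J_0=(0,1)$. Under the second, which we call the graph case, choose an open interval $J_0$ and a unit vector $e_*$ such that $\ip T{e_*}>0$ a.e.\ on $J_0$ and the non-monotone points in $J_0$ do not form a null set.

{\bfseries Step 1:} discontinuous tangent lines.\newline
Suppose that the points of $J_0$ that are not line points have positive measure. At such a point $x\in D$ the function $T$ has a cluster value $z\ne\pm T(x)$. So we can choose $w$ and $v$ from a countable dense set of unit vectors with
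\[
\ip{T(x)}w<0<\ip zw\,,\qquad\ip{T(x)}v<0\,,\qquad\ip zv<0\,.
\]
In the graph case we take $v=-e_*$ instead; then $Z\cap J_0=\emptyset$, and $\ip{T(x)}v<0$ for almost every $x\in J_0$. In both cases the set $\{\ip Tw>0\}\setminus Z$ has positive measure in every neighbourhood of $x$. One choice of $(w,v)$ has these properties on a compact set $K\subset J_0$ of positive measure, and the single pair $(w,I)$ is a screen.

From now on we assume that almost every point of $J_0$ is a line point.

{\bfseries Step 2:} slopes.\newline
By countability there are a rational interval $J\subseteq J_0$ and a unit vector $e$ such that all values of $T$ on $J$ are within $\frac14$ of $e$ or of $-e$, and the non-monotone points in
\[
F=\{x\in J\cap D:|T(x)-e|\le\tfrac14\}
\]
do not form a null set. In the graph case we can also arrange that $F=J\cap D$, because $-T(x)$ is not a cluster value of $T$ at a point $x\in J_0$ with $\ip{T(x)}{e_*}>0$. Put $v=-e$. Then $Z\cap J=(J\cap D)\setminus F$, which is empty in the graph case.

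Define the slope $\tau:F\to e^\perp$ by $\tau=T/\ip Te-e$. It is continuous at every line point in $F$. Choose a countable dense set $\mathcal L=-\mathcal L$ of linear functionals on $e^\perp$ such that, for each $\ell\in\mathcal L$ and each rational interval $V$, the function $\ell\tau=\ell\circ\tau$ is constant on $F\cap V$ only if $\tau$ is. This is possible because we only have to avoid countably many hyperplanes.

{\bfseries Step 3:} choice of $K$.\newline
We claim that there is a compact set $K\subseteq F$ of positive measure, consisting of line points, with the following property.
\begin{enumerate}
\item[($*$)] For every open interval $W\subseteq J$ that meets $K$, there are a unit vector $w$ and a point $x'\in F\cap W$ such that $\ip{T(x')}w>0$ and $\ip Tw<0$ on $K\cap\overline W$.
\end{enumerate}
It suffices to find $\ell\in\mathcal L$ and $x'\in F\cap W$ with $\ell\tau(x')>\max_{K\cap\overline W}\ell\tau$. Indeed, if $\ell=\ip\cdot u$ with $u\in e^\perp$ and $t$ lies strictly between these two numbers, a positive multiple of $u-te$ will serve as $w$.

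Say that a function on $F$ \emph{peaks} at $x$ on the left, or on the right, if it does not exceed its value at $x$ in some neighbourhood of $x$ on that side.

Suppose first that for some $\ell\in\mathcal L$ there is a set of positive measure in $F$ at whose points $\ell\tau$ peaks on neither side. Take $K$ inside this set. The maximum of $\ell\tau$ on $K\cap\overline W$ is attained at some point $x$, and $W$ contains a one-sided neighbourhood of $x$. So $x'$ exists.

Otherwise, at almost every $x\in F$ and for all $\ell\in\mathcal L$, each of $\ell\tau$ and $-\ell\tau$ peaks on some side. Discard the points $x$ at which some $\ell\tau$ is equal to $\ell\tau(x)$ on a one-sided neighbourhood without being constant near $x$. These points are countable in number, since for a given $\ell$ and a given side they are isolated from each other on that side.

Let $x$ be a remaining line point that is not monotone. Then $\tau$ is not constant near $x$, so no $\ell\tau$ is equal to $\ell\tau(x)$ on a one-sided neighbourhood. Hence $\ell\tau$ and $-\ell\tau$ peak on opposite sides, and each on one side only. This has two consequences.
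\begin{enumerate}
\item[(i)] No $\ell\tau$, $\ell\in\mathcal L$, has a local maximum at $x$.
\item[(ii)] For no neighbourhood $V$ of $x$ is $\tau(F\cap V)$ contained in a line.
\end{enumerate}
To see (ii), suppose there were such a line and choose $\ell\in\mathcal L$ injective on it. The expression $(x'-x)(\ell\tau(x')-\ell\tau(x))$ does not change sign near $x$, so $x$ would be a monotone point.

We can thus choose $K$ so that all its points satisfy (i) and (ii). Let $W$ meet $K$. By (ii) there is $x''\in F\cap W$ such that $\tau(x'')$ is not in the convex hull of $\tau(K\cap\partial W)$, a set of at most two points. Choose $\ell\in\mathcal L$ with $\ell\tau(x'')>\ell\tau$ on $K\cap\partial W$. If the maximum of $\ell\tau$ on $K\cap\overline W$ is attained on $\partial W$, take $x'=x''$. If it is attained in $W$, then $x'$ exists by (i). This proves ($*$).

{\bfseries Step 4:} construction of the screen.\newline
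Start with $(w_1,U_1)=(v,I)$, so that $h_1=0$ on $K$ and $h_1\ge\frac12$ on $Z\cap J$. Along with the sequence we build a finite set $P\subset J\setminus K$, which is initially empty. The components of $J\setminus P$ are called windows. For a window $W$, let $W^*$ be obtained from $\overline W$ by moving the left endpoint to $0$ if it is $\inf J$, and the right endpoint to $1$ if it is $\sup J$. Then $K\cap W^*=K\cap W$.

A \emph{move} consists of a window $W$, a unit vector $w$ with $\ip Tw<0$ on $K\cap W$, and a line point $x'\in F\cap W$ with $\ip{T(x')}w>0$. It appends $(w,W^*)$ to the sequence and adds $x'$ to $P$. Moves preserve (S1). Near $x'$ the function $\ip Tw$ has a positive lower bound on $F$, while $h_1\ge\frac12$ on the rest of $D$. Moreover $F$ is disjoint from $Z$ and has density one at $x'$. So $x'$ satisfies the requirement of (S2) at all later stages, and $G$ has positive measure in each of its neighbourhoods. In particular (S2) is preserved.

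List the rational subintervals of $J$ as $V_1,V_2,\dots$, each one infinitely often. At stage $n$ make a move with $x'\in V_n$ if there is one. Let $P_\infty$ be the set of all points added. For (S3) it is enough to show that $K\subseteq\overline{P_\infty}$.

If this fails, some component $W$ of $J\setminus\overline{P_\infty}$ meets $K$. Take $w$ and $x'$ from ($*$). Moving $x'$ slightly, we may assume that it is a line point. The closures of the windows $W_n\supseteq W$ present at stage $n$ decrease to $\overline W$. As $T$ is continuous on the compact set $K$, we have $\ip Tw<0$ on $K\cap W_n$ for large $n$. Thus $(W_n,w,x')$ is a possible move for all large $n$. For some such $n$ we have $x'\in V_n\subseteq W$, and at that stage a point of $W$ is added to $P$. This is a contradiction.
\end{proof}

\section{Universal curves}\label{sec:universal}

\begin{corollary}\label{cor:char}
Let $b\in AC(I,\R^d)$ be non-constant.
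\begin{enumerate}
\item If almost every point of $b$ is a graph point, in particular if $b\in C^1(I,\R^d)$, then $b$ is universal if and only if almost every point is monotone. If $b$ is not universal, it has no optimal pair with some Lipschitz curve.
\item All the curves $b_\rho$ are universal if and only if almost every point of $b$ is monotone.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Props.~\ref{prop:existence}, \ref{prop:screen} and \ref{prop:find} with two observations. First, if $b$ is $C^1$, then the open set $\{b'\ne0\}$ corresponds to an open set of full measure in the constant speed parametrisation, and $T$ is continuous there. Second, the unit tangent of $b_\rho$ is $T\circ\psi^{-1}$ a.e., where $\psi(x)=\int_0^x\rho\big/\int_0^1\rho$. The increasing homeomorphisms $\psi$ and $\psi^{-1}$ preserve null sets, so almost every point of $b_\rho$ is monotone if and only if the same is true for $b$.
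\end{proof}

\begin{corollary}\label{cor:examples}
\leavevmode
\begin{enumerate}
\item Any two curves of finite total curvature have an optimal pair.
\item Convex plane curves are universal. So are regular plane $C^2$-curves for which the boundary of the zero set of the curvature is a null set.
\item A regular $C^3$-curve in $\R^3$ with non-zero curvature and torsion at some point is not universal.
\item A regular real-analytic curve in $\R^d$ is universal if and only if it is planar.
\item There is a regular plane $C^\infty$-curve that has no optimal pair with some Lipschitz curve.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) the unit tangents have bounded variation, so they are continuous outside a countable set. In (2) the tangent angle is continuous and weakly monotone on a neighbourhood of almost every point, apart from countably many jumps in the convex case. In (3) there is an interval on no subinterval of which the curve is planar, and this interval contains no monotone points. For a non-planar analytic curve the same holds for all of $I$, while planar analytic curves are covered by (2). For (5) take $T=(\cos\theta,\sin\theta)$, where $\theta:I\to[0,1]$ is smooth and vanishes exactly on a Cantor set of positive measure. A point of the Cantor set that is approached by gaps from both sides is not monotone.
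\end{proof}

Without the graph assumption, universality is no longer determined by the tangent directions alone.

\begin{proposition}\label{prop:example}
There is a universal Lipschitz plane curve $b$ such that $b_\rho$ is not universal for some $\rho$.
\end{proposition}

\begin{proof}
Let $C\subset I$ be a Cantor set of positive measure containing $0$ and $1$, and let $v_0,v_1,v_2\in\R^2$ be unit vectors with sum zero. Let $b'=v_0$ on $C$, $b'=v_1$ on the left half of each gap of $C$, and $b'=v_2$ on the right half. No point of $C$ is a line point, so some $b_\rho$ is not universal by Cor.~\ref{cor:char}.

Now let $c$ be any non-constant curve, and use the notation of Sect.~\ref{sec:exist}. Almost every point outside $C$ is monotone. By Lem.~\ref{lem:removable} we only need to consider those $t\in N$ with $\beta(t)\in C$ and $p(\beta(t))=v_0$. For these $\ip{v_0}{q(\gamma(t))}<0$, so $\ip{v_i}{q(\gamma(t))}>0$ for $i=1$ or $i=2$. If the non-removable ones had positive measure, we could find among them a compact set $S$ of positive measure on which $\beta'$, $\gamma'$ and $\ip{v_i}{q\circ\gamma}$ are at least $\kappa$, for a fixed $i$ and some $0<\kappa\le\frac12$.

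Take $X=I\setminus C$, $X'=\{x\in X:p(x)=v_i\}$, $g_-=0$ and $g_+=\ip{v_0}q_+$. An interval with endpoints in $C$ contains every gap that it meets, so $X'$ makes up half of the measure of $X$ in it. Thus Lem.~\ref{lem:growth} applies and gives a contradiction.
\end{proof}

Our results leave undecided only those individual curves whose non-monotone points have positive measure and are, up to a null set, not graph points. By Prop.~\ref{prop:example} a criterion for them has to take into account how much length the curve spends in each direction, and we do not have one.

\begin{openquestion*}
In the curve of Prop.~\ref{prop:example}, let the proportions in which the gaps are divided vary from gap to gap. For which proportions is the curve universal?
\end{openquestion*}

The question in \cite{Br} about closed curves with their intrinsic geodesic distance also remains open, since all our arguments use the explicit formula \eqref{eq:dist}.

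\end{document}
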